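\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sub}{\#\mathrm{Sub}}
\newcommand{\sol}{\operatorname{sol}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Wone}{\mathrm{W[1]}}

\title{Modular counting of subgraphs, simplified:\\ Crossings, splitting sets, and four-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curticapean, Dell, and Husfeldt (ESA 2021) showed that the copies of a pattern $H$ in an $n$-vertex graph can be counted modulo $2^t$ in time $n^{O(t4^s)}$ if deleting $s$ vertices from $H$ leaves maximum degree at most one. We give a short proof with the better bound $n^{O(t+4^s)}$. It uses the binomial theorem and a bounded search tree, and its only external ingredient is that Pfaffians can be evaluated efficiently. We also give short proofs of the two hardness theorems of the same paper, for $k$-matchings modulo odd primes and for $k$-paths modulo $2$.
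\end{abstract}

\section{Introduction}

The complexity of counting copies of a pattern graph $H$ in a host graph $G$ is governed by the vertex-cover number of $H$. Pattern classes in which this number is bounded admit polynomial-time algorithms, and all other computable classes are $\#\Wone$-hard~\cite{CM14}. For finding a copy, a weaker restriction suffices. The \emph{matching-split number} of $H$ is the least number of vertices whose removal leaves maximum degree at most one, and Jansen and Marx~\cite{JM15} detect $H$ in randomized polynomial time when this number is bounded.

Curticapean, Dell, and Husfeldt~\cite{CDH21} studied the problem of counting modulo a fixed integer, which lies between these two. They proved three theorems, and we reprove all of them. The first shows that an odd factor in the modulus makes even matchings hard to count.

\begin{theorem}\label{thm:match}
Let $q$ be a positive integer divisible by an odd prime $p$. Counting $k$-matchings modulo $q$ is $\mathrm{Mod}_p\Wone$-hard under Turing fpt-reductions, and an $n^{o(k/\log k)}$-time algorithm for it would refute ETH.
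\end{theorem}

The second is their main result: modulo powers of two, the patterns of Jansen and Marx are tractable. We prove it with $t+4^s$ in the exponent, in place of $t4^s$.

\begin{theorem}[Main theorem]\label{thm:main}
Given a graph $H$ of matching-split number $s$, a graph $G$ on $n$ vertices, and an integer $t\ge1$, the number of subgraphs of $G$ isomorphic to $H$ can be computed modulo $2^t$ in deterministic time $n^{O(t+4^s)}$.
\end{theorem}

The proof in~\cite{CDH21} first constructs a splitting set that is invariant under all automorphisms of $H$, and then sums over orbit representatives of its embeddings. The resulting matching problem is reduced, by parity gadgets and Kronecker substitution, to the hafnian algorithm of Hirai and Namba~\cite{HN18}. We need none of these steps. Two observations replace them.
\begin{itemize}
\item A graph has at most $3^s$ minimum splitting sets. Guessing the image of an arbitrary one therefore overcounts by a factor of at most $3^s s!$, which a few extra bits of precision allow us to divide out.
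\item A Pfaffian counts a matching with $c$ crossings with the sign $(-1)^c$. Multiplying by $(1-2)^c$ removes this sign, and modulo $2^t$ only the first $t$ terms of the binomial expansion of $(1-2)^c$ matter.
\end{itemize}

Goldberg and Roth~\cite{GR23} showed that, modulo $2$, bounded matching-split number is the exact boundary of tractability for hereditary classes and for classes of trees. They take the algorithm from~\cite{CDH21}, and we know of no other proof of it. The first hard family of trees was given by the third theorem of~\cite{CDH21}.

\begin{theorem}\label{thm:path}
Computing the parity of the number of $k$-paths in an undirected graph is $\oplus\Wone$-complete, both with and without prescribed endpoints.
\end{theorem}

We close the introduction with the origins of the techniques. Guessing the image of a splitting set and sorting the remaining components by their neighborhoods is the approach of~\cite{JM15,CDH21}, and recording the sorts by variables is from~\cite{CDH21}. Algorithms modulo $2^t$ go back to Valiant~\cite{Val79} for permanents, and to Braverman, Kulkarni, and Roy~\cite{BKR09} for perfect matchings in general graphs. The algorithm of~\cite{HN18} combines row and column elimination with a recursion on $t$. The closest precedent we know for our expansion is due to Chen, Cui, Li, Miao, and Wang~\cite[Lemma~3.1]{CCLMW26}. They mark one inversion of a permutation to express the odd part of the permanent by minors in characteristic two, which is the first-order term of the analogous expansion for permutations. Lemma~\ref{lem:pfsum} is Valiant's Pfaffian sum theorem~\cite{Val02}, and we include a proof.

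The proof of Theorem~\ref{thm:match} uses the usual expansion of matchings into homomorphisms~\cite{CDM17}, which has been applied in the modular setting in~\cite{GR23,AGRS24}. Pendant edges, which also appear in the gadgets of~\cite{CDH21}, then remove all terms but one. For Theorem~\ref{thm:path}, we keep from~\cite{CDH21} the Euler tour of a $4$-regular pattern and the cancellation in four-vertex gadgets, but we avoid directed graphs and random asymmetric expanders. Lemma~\ref{lem:euler} rests on Kotzig's reversal of closed subtrails~\cite{Kot68}; see~\cite{Tra11} for the surrounding theory.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, undirected, and simple unless we say otherwise.

\paragraph{Subgraph problems.}
We write $\Sub(H,G)$ for the number of subgraphs of $G$ isomorphic to~$H$. A set $S\subseteq V(H)$ is a \emph{splitting set} if $H-S$ has maximum degree at most one. A \emph{matching} is a set of pairwise disjoint edges, and a \emph{$k$-path} is a path with $k$ edges.

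\paragraph{Pfaffians.}
Two edges $uv$ and $u'v'$ on $[n]=\{1,\dots,n\}$ \emph{cross} if $u<u'<v<v'$, up to renaming. Let $\crs(M)$ be the number of crossing pairs in a matching $M$. For even $n$ and elements $c_{uv}$ ($u<v$) of a commutative ring, the \emph{Pfaffian} is
\[
\Pf(c)=\sum_{P}(-1)^{\crs(P)}\prod_{uv\in P}c_{uv},
\]
where $P$ ranges over the perfect matchings on $[n]$. Over every commutative ring, it can be computed with $n^{O(1)}$ additions, subtractions, and multiplications~\cite{MSV99,Rot01}.

The proof of Theorem~\ref{thm:main} in Section~\ref{sec:main} uses nothing else. The rest of this section serves the two hardness results.

\paragraph{Background from complexity theory.}
As in~\cite{CDH21}, $\mathrm{Mod}_p\Wone$ consists of the problems with a parsimonious fpt-reduction to counting $k$-cliques modulo $p$, and $\oplus\Wone=\mathrm{Mod}_2\Wone$. Also as there, ETH asserts that $3$-SAT on $n$ variables has no $2^{o(n)}$-time algorithm, even with bounded error.

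Let $H$ be a loopless multigraph. An \emph{$H$-colored graph} $G$ has disjoint vertex classes $V_a$ for $a\in V(H)$. For each edge $f=ab$ of $H$, it has a set $E_f$ of edges of \emph{color} $f$ between $V_a$ and $V_b$. Parallel edges of $G$ must have different colors. A \emph{solution} chooses a vertex $x_a\in V_a$ for every $a$, such that $E_f$ contains an edge $x_ax_b$ for every $f=ab$. Let $\sol(H,G)$ be the number of solutions.

Marx~\cite[Corollary~6.3]{Mar10} proved that ETH fails if $\sol(H,G)>0$ can be decided in time $g(k)\,n^{o(k/\log k)}$ for some function $g$, where $H$ is a simple graph with $k$ edges. His proof is a reduction, so it covers bounded-error algorithms too.\footnote{Subexponential algorithms for \#$3$-SAT have recently been reported; see~\cite[Section~1.3]{Cur26}. Our reduction from Marx's problem to counting matchings does not depend on the status of ETH.} Isolated vertices of $H$ can be discarded.

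\paragraph{Modular counting.}
We use two routine lemmas, which are proved in the appendix. The second is the random deletion argument of~\cite{VWWY15}.

\begin{lemma}\label{lem:cubic}
Let $H$ be a graph with $k\ge1$ edges and no isolated vertices, and let $G$ be $H$-colored. In polynomial time, one can compute a connected $3$-regular graph $H'$ with $\Theta(k)$ edges, a perfect matching of $H'$, and an $H'$-colored graph $G'$ with $\sol(H',G')=\sol(H,G)$. In particular, counting cliques has a parsimonious fpt-reduction to computing $\sol$ for such patterns $H'$.
\end{lemma}

\begin{lemma}\label{lem:random}
Let $H$ and $G$ be as in Lemma~\ref{lem:cubic}, with $\sol(H,G)>0$, and let $p\ge2$. If each edge of $G$ is deleted independently with probability $1/2$, then with probability at least $2^{-k}$ the number of remaining solutions is not divisible by $p$.
\end{lemma}

\section{Hardness of counting matchings modulo odd primes}

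Call a set of edges \emph{colorful} if it contains exactly one edge of each color.

\begin{lemma}\label{lem:pad}
Fix a prime $p$. Given a $3$-regular graph $H$ and an $H$-colored graph $G$, one can compute in polynomial time an $H$-colored graph $G^+$ whose number of colorful matchings is congruent to $2^{|V(H)|}\sol(H,G)$ modulo $p$.
\end{lemma}

\begin{proof}
For each color $f=ab$, add edges of color $f$ as follows.
\begin{enumerate}
\item At each original vertex $v\in V_a\cup V_b$, attach fewer than $p$ pendant edges, so that the number of edges of color $f$ at $v$ becomes divisible by $p$.
\item Add fewer than $p$ isolated edges, so that the total number of edges of color $f$ becomes divisible by $p$.
\end{enumerate}
Place the new vertices in $V_a$ or $V_b$ so that the result $G^+$ is $H$-colored. They all have degree one.

A colorful set $(e_f)_{f\in E(H)}$ has three ends $x_a,y_a,z_a$ in each class $V_a$. It is a matching if and only if these are distinct for every $a$. The number of colorful matchings is therefore
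\[
\sum_{(e_f)}\ \prod_{a\in V(H)}\bigl(1-[x_a=y_a]-[x_a=z_a]-[y_a=z_a]+2[x_a=y_a=z_a]\bigr).
\]
Expand the product. The term that takes the last summand at every $a$ contributes $2^{|V(H)|}\sol(H,G)$, because a common end of three edges is an original vertex.

In every other term, there is a color $f=ab$ such that the end of $e_f$ in $V_a$ occurs in no equation. Fix all edges except $e_f$, and count the choices for $e_f$. If its end in $V_b$ occurs in no equation either, then all edges of color $f$ are allowed or none is. Otherwise this end must equal a vertex $v$ that lies on an edge of another color. If $v$ is original, it has a multiple of $p$ edges of color $f$, and if $v$ is new, it has none. In all cases, the number of choices is divisible by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
A count modulo $q$ determines the count modulo $p$. Let $H$ be $3$-regular with $k$ edges. By inclusion--exclusion, the number of colorful matchings of $G^+$ is the sum, over all $C\subseteq E(H)$, of $(-1)^{|C|}$ times the number of $k$-matchings that avoid the colors in $C$. Since $2$ is invertible modulo $p$, Lemma~\ref{lem:pad} yields $\sol(H,G)\bmod p$ from $2^k$ queries. Lemma~\ref{lem:cubic} now gives $\mathrm{Mod}_p\Wone$-hardness.

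For an arbitrary pattern with $k$ edges, $O(2^k)$ rounds of Lemma~\ref{lem:random} decide with bounded error whether a solution exists. By Lemma~\ref{lem:cubic}, each round takes $2^{O(k)}$ queries with parameter $\Theta(k)$ on graphs of polynomial size. The lower bound follows from Marx's theorem.
\end{proof}

\section{Counting matching-splittable patterns modulo $2^t$}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The plan is to guess the image of a splitting set and count the ways to add the remaining vertices and edges. There are two obstacles:
\begin{enumerate}
\item[(a)] Each copy of $H$ may be found an even number of times, and even numbers are not invertible modulo $2^t$.
\item[(b)] Adding the remaining vertices and edges amounts to counting matchings.
\end{enumerate}
We deal with (a) in Section~\ref{sec:few} and with (b) in Section~\ref{sec:cross}, and we assemble the algorithm in Section~\ref{sec:alg}.

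\subsection{Bounding the overcount}\label{sec:few}

\begin{lemma}\label{lem:few}
A graph $H$ of matching-split number $s$ has at most $3^s$ splitting sets of size $s$.
\end{lemma}

\begin{proof}
We use induction on $s$; the case $s=0$ is clear. If $s>0$, then $H$ contains a path on three vertices. Every splitting set $S$ of size $s$ contains one of them, say $v$, and $S\setminus\{v\}$ is a minimum splitting set of $H-v$. This leaves at most $3\cdot3^{s-1}$ possibilities.
\end{proof}

Fix any splitting set $S$ of $H$ of size $s$. A \emph{rooting} of a graph $F$ is a map $S\to V(F)$ that extends to an isomorphism from $H$ to $F$. All graphs isomorphic to $H$ have the same number $\rho$ of rootings. A rooting of $H$ is a bijection from $S$ to a splitting set of size $s$, so Lemma~\ref{lem:few} gives
\begin{equation}\label{eq:rho}
1\le\rho\le 3^s s!.
\end{equation}
Let $R(G)$ be the number of pairs $(F,\sigma)$ in which $F$ is a subgraph of $G$ and $\sigma$ is a rooting of $F$. Then
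\begin{equation}\label{eq:R}
R(G)=\rho\cdot\Sub(H,G),\qquad\text{and in particular}\qquad R(H)=\rho.
\end{equation}
It will therefore suffice to compute $R$ with $\lceil\log_2(3^ss!)\rceil$ extra bits.

\subsection{Counting matchings by marking crossings}\label{sec:cross}

Let $a_{uv}$ and $b_v$ be elements of a commutative ring, for $u<v$ in $[n]$ and $v\in[n]$ respectively. For a matching $M$ on $[n]$, not necessarily perfect, put
\[
w(M)=\prod_{uv\in M}a_{uv}\prod_{v\text{ not covered by }M}b_v.
\]
Summing over all matchings on $[n]$, define
\[
Z(a,b)=\sum_M w(M)\qquad\text{and}\qquad Z^\pm(a,b)=\sum_M(-1)^{\crs(M)}w(M).
\]
We may assume that $n$ is even and positive, since a new last vertex with vertex weight $1$ and edge weights $0$ changes neither sum.

\begin{lemma}[\cite{Val02}]\label{lem:pfsum}
We have $Z^\pm(a,b)=\Pf(c)$, where $c_{uv}=a_{uv}+(-1)^{v-u-1}b_ub_v$.
\end{lemma}

\begin{proof}
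Multiplying out $\Pf(c)$ gives one term for each pair $(M,N)$, where $M$ is a matching and $N$ is a perfect matching on the set $U$ of vertices not covered by $M$. This term is
\[
w(M)\,(-1)^{\crs(M\cup N)}\prod_{uv\in N}(-1)^{v-u-1}.
\]
Each of the $v-u-1$ vertices between $u$ and $v$ is matched either to another such vertex or by an edge crossing $uv$. So $v-u-1$ has the parity of the number of edges of $M\cup N$ that cross $uv$. The product therefore cancels the signs of the crossings between $M$ and $N$, and the term equals $w(M)(-1)^{\crs(M)+\crs(N)}$.

It remains to show that $\sum_N(-1)^{\crs(N)}=1$. This is clear for $U=\emptyset$. Otherwise, consider the two smallest vertices of $U$. If they are not matched to each other, then exchanging their partners changes $\crs(N)$ by one, so these terms cancel in pairs. If they are matched to each other, then their edge crosses no edge of $N$, and we apply induction to the rest of $U$.
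\end{proof}

\begin{lemma}\label{lem:cross}
Let $T\ge1$. In a commutative ring in which $2^T=0$, the sum $Z(a,b)$ can be computed with $n^{O(T)}$ ring operations.
\end{lemma}

\begin{proof}
For every matching $M$, we have
\[
1=(-1)^{\crs(M)}(1-2)^{\crs(M)}=(-1)^{\crs(M)}\sum_K(-2)^{|K|},
\]
where $K$ ranges over all sets of crossing pairs of $M$. The terms with $|K|\ge T$ vanish. Multiplying by $w(M)$ and summing over $M$ gives
\begin{equation}\label{eq:cross}
Z(a,b)=\sum_{|K|<T}(-2)^{|K|}\sum_{M\supseteq M_K}(-1)^{\crs(M)}w(M).
\end{equation}
Here $K$ ranges over the sets of fewer than $T$ crossing pairs of edges on $[n]$ whose edges together form a matching, and $M_K$ is that matching. There are at most $n^{4T}$ such sets.

Fix $K$. Set to zero the weights of the vertices covered by $M_K$, and the weights of all edges outside $M_K$ that touch such a vertex. Matchings that contain $M_K$ keep their weight, and all others get weight zero. The inner sum in~\eqref{eq:cross} is thus $Z^\pm$ for the new weights, which is a single Pfaffian by Lemma~\ref{lem:pfsum}.
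\end{proof}

\subsection{Counting rooted copies}\label{sec:alg}

We may assume that $n=|V(G)|\ge\max\{2,|V(H)|\}$, as the problem is trivial otherwise.

\begin{lemma}\label{lem:rooted}
For $T\ge1$, the number $R(G)\bmod 2^T$ can be computed in time $n^{O(T+4^s)}$.
\end{lemma}

\begin{proof}
Every rooting of a subgraph of $G$ is an injective homomorphism $\sigma$ from $H[S]$ to $G$. We try all of these, at most $n^s$ in number. For each, we count the subgraphs of which it is a rooting.

Fix $\sigma$, and rename the vertices of $G$ so that $\sigma$ is the identity on $S$. Call a graph $F$ a \emph{candidate} if $S\subseteq V(F)$, $F[S]=H[S]$, and $F-S$ has maximum degree at most one. Write $S_F(v)$ for the set of neighbors of $v$ in $F$ that lie in $S$, and define $S_G(v)$ likewise. Take variables $x_A$ and $y_{A,B}=y_{B,A}$ for $A,B\subseteq S$, and give each candidate the monomial
\[
\mu(F)=\prod_{v\text{ isolated in }F-S}x_{S_F(v)}\ \prod_{uv\in E(F-S)}y_{S_F(u),S_F(v)}.
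\]

We claim that $\sigma$ is a rooting of $F$ if and only if $F$ is a candidate with $\mu(F)=\mu(H)$. An isomorphism $H\to F$ that fixes $S$ pointwise maps each component of $H-S$ to a component of $F-S$ with the same variable. Conversely, if the monomials agree, pair off components with equal variables. Mapping each component to its partner, so that neighborhoods in $S$ are preserved, gives such an isomorphism.

A candidate that is a subgraph of $G$ is specified uniquely by the following choices:
\begin{itemize}
\item a matching $M$ of $G-S$;
\item for each edge $uv\in M$ with $u<v$, the neighborhoods $A\subseteq S_G(u)$ of $u$ and $B\subseteq S_G(v)$ of~$v$;
\item for each other vertex $v$ of $G-S$, either its omission or its neighborhood $A\subseteq S_G(v)$.
\end{itemize}
Here we have numbered the vertices of $G-S$ arbitrarily. The sum of $\mu(F)$ over these candidates is therefore $Z(a,b)$, for the following weights on $V(G)\setminus S$:
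\[
a_{uv}=[uv\in E(G)]\sum_{A\subseteq S_G(u)}\ \sum_{B\subseteq S_G(v)}y_{A,B},
\qquad
b_v=1+\sum_{A\subseteq S_G(v)}x_A.
\]
By the claim, the number we want is the coefficient of $\mu(H)$ in $Z(a,b)$.

Apply Lemma~\ref{lem:cross} in the polynomial ring over $\Z/2^T\Z$, modulo the $(n+1)$st power of each variable. This truncation preserves the coefficient, since $\mu(H)$ has degree at most $n$. There are at most $2\cdot4^s$ variables, so a ring element has $n^{O(4^s)}$ coefficients, and a ring operation takes time $n^{O(4^s)}T^{O(1)}$. The total time is $n^{O(T+4^s)}$.
\end{proof}

\medskip
\noindent\textbf{Algorithm CountCopies}$(H,G,t)$ \emph{Computes $\Sub(H,G)\bmod 2^t$.}
\begin{description}
\item[A1] (Split.) Find a minimum splitting set $S$ of $H$ by exhaustive search. Set $s=|S|$ and $T=t+\lceil\log_2(3^ss!)\rceil$.
\item[A2] (Count rooted copies.) Use Lemma~\ref{lem:rooted} to compute $r_H=R(H)\bmod 2^T$ and $r_G=R(G)\bmod 2^T$.
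\item[A3] (Divide.) Write $r_H=2^e d$ with $d$ odd, and output $d^{-1}\cdot(r_G/2^e)\bmod 2^t$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:rho}, we have $1\le\rho\le2^{T-t}<2^T$. Hence $r_H=\rho$ by~\eqref{eq:R}, and $e\le T-t$. Also by~\eqref{eq:R}, we have $r_G\equiv2^ed\cdot\Sub(H,G)\pmod{2^T}$. So $r_G/2^e$ is an integer congruent to $d\cdot\Sub(H,G)$ modulo $2^{T-e}$, and thus modulo $2^t$. This proves correctness.

Step A1 takes time $n^{O(s+1)}$. Since $T=t+O(s^2)$, steps A2 and A3 take time $n^{O(t+4^s)}$.
\end{proof}

\section{Hardness of counting paths modulo $2$}

We reduce from the instances $(H,G)$ produced by Lemma~\ref{lem:cubic}. Double every edge of the given perfect matching of $H$, giving the new color a copy of the edges of the old one. The pattern is now $4$-regular. Next, replace one copy of one doubled edge $ab$ by pendant edges $\alpha a$ and $\beta b$, where $\alpha$ and $\beta$ are new pattern vertices. In $G$, put $V_\alpha=\{\alpha\}$ and $V_\beta=\{\beta\}$, and join $\alpha$ to all of $V_a$ and $\beta$ to all of $V_b$. Neither step changes the number of solutions.

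Call the resulting pattern $D$, and let $m=|E(D)|$. It is connected, $\alpha$ and $\beta$ have degree one, and all other vertices, the \emph{inner} ones, have degree four. Hence $D$ has an Euler trail $\tau$. All Euler trails below run from $\alpha$ to $\beta$.

A \emph{transition} at an inner vertex is one of the three ways to split its four edges into two pairs. Choosing a transition at every inner vertex decomposes $E(D)$ into an $\alpha,\beta$-trail and some closed trails. Euler trails correspond to the choices that produce no closed trail.

\begin{lemma}\label{lem:euler}
An odd number of Euler trails of $D$ use a different transition from $\tau$ at every inner vertex.
\end{lemma}

\begin{proof}
Fix the transitions at all inner vertices except $a$. Then either zero or two transitions at $a$ give an Euler trail. Indeed, suppose that one does, and write this trail as
\[
\alpha\cdots f_1\,a\,f_2\cdots f_3\,a\,f_4\cdots\beta.
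\]
The transition $f_1f_3\mid f_2f_4$ reverses the middle part and gives another Euler trail. The transition $f_1f_4\mid f_2f_3$ splits the middle part off.

Let $N_A$ count the Euler trails whose transitions differ from those of $\tau$ exactly at the vertices of~$A$. For $a\notin A$, the sum $N_A+N_{A\cup\{a\}}$ counts trails with no restriction at $a$, so it is even. As $N_\emptyset=1$, every $N_A$ is odd.
\end{proof}

We now construct a simple graph $G'$ from the $D$-colored graph $G$. Let $L=3m$.
\begin{enumerate}
\item \textbf{Cycles.} For each inner vertex $a$ and each $x\in V_a$, take a four-cycle $C_x$. It has one corner $x_f$ for each edge $f$ of $D$ at $a$. Edges paired by $\tau$ get opposite corners.
\item \textbf{Terminals.} Keep $\alpha$ and $\beta$ as single vertices, each serving as its own only corner.
\item \textbf{Links.} For each edge $xy\in E_f$, join $x_f$ to $y_f$ by a new path of length $L$, called a \emph{link} of color $f$.
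\end{enumerate}
An $\alpha,\beta$-path in $G'$ starts and ends with a link. Between two consecutive links, it makes a \emph{visit} to one cycle, using at most three edges. Call the path \emph{colorful} if it uses exactly one link of each color.

\begin{lemma}\label{lem:cycles}
The number of colorful $\alpha,\beta$-paths in $G'$ is congruent to $\sol(D,G)$ modulo $2$.
\end{lemma}

\begin{proof}
The colors along a colorful path form an Euler trail of $D$. For each inner vertex $a$, the path therefore makes exactly two visits to cycles $C_x$ with $x\in V_a$. Each visit joins two different corners, because its two links have different colors.

Suppose that some cycle is visited exactly once. Take the first such cycle along the path, and reroute the visit through the other arc between the same two corners. The rest of the path avoids this cycle, so the result is again a colorful path, with the same sequence of links. This is an involution without fixed points, so these paths cancel modulo $2$.

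In every remaining path, both visits for $a$ are to the same cycle $C_{x_a}$. The links of the path then show that $(x_a)$ is a solution. Conversely, a solution determines one link of each color. To complete these links to a path, we must pair up the four corners of each $C_{x_a}$ by two disjoint arcs. These arcs must be two opposite edges of the cycle. The two possibilities realize precisely the two transitions at $a$ that differ from that of $\tau$. The result is a single path if and only if the chosen transitions form an Euler trail. By Lemma~\ref{lem:euler}, each solution accounts for an odd number of paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
An $\alpha,\beta$-path with $j$ links has length between $jL$ and $jL+3(j-1)$. So it has exactly $m$ links if and only if its length $\ell$ satisfies $mL\le\ell<(m+1)L$. For $C\subseteq E(D)$, let $G'_C$ be $G'$ without the links whose colors are in $C$. By Lemma~\ref{lem:cycles} and inclusion--exclusion,
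\begin{equation}\label{eq:paths}
\sol(D,G)\equiv\sum_{C\subseteq E(D)}\ \sum_{\ell=mL}^{(m+1)L-1}\#\{\alpha,\beta\text{-paths of length }\ell\text{ in }G'_C\}\pmod2.
\end{equation}

We express this sum by a single instance. Put $k=(m+1)L+1$, and take new vertices $\alpha^*$ and~$\beta^*$. For each pair $(C,\ell)$, take a fresh copy of $G'_C$. Join its $\alpha$ to $\alpha^*$ by a new path of length $k-\ell-1\ge1$, and join its $\beta$ to $\beta^*$ by an edge. Every $\alpha^*,\beta^*$-path runs through exactly one copy, so the number of such paths of length $k$ is the right side of~\eqref{eq:paths}. This proves hardness for prescribed endpoints.

To free the endpoints, attach new leaves $u$ and $v$ to $\alpha^*$ and $\beta^*$, and call the resulting graph $J$. We want the number of $(k+2)$-paths in $J$ that contain both leaves. By inclusion--exclusion, it has the same parity as the number of all $(k+2)$-paths in the disjoint union of $J$, $J-u$, $J-v$, and $J-u-v$.

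For membership in $\oplus\Wone$, let $G$ be a graph with ordered vertices, and let $k\ge1$. Form a graph on $\{0,\dots,k\}\times V(G)$. For $i<j$, join $(i,u)$ to $(j,v)$ if $u\ne v$, subject to two further conditions: $uv\in E(G)$ when $j=i+1$, and $u<v$ when $(i,j)=(0,k)$. The $(k+1)$-cliques of this graph correspond bijectively to the $k$-paths of $G$. For prescribed endpoints, drop the last condition and keep only the respective endpoint in layers $0$ and $k$.
\end{proof}

\section{Conclusion}

The algorithm for matching-splittable patterns is a sum of Pfaffians followed by one division. Its exponent has two separate sources: the term $t$ pays for marking crossings, and the term $4^s$ pays for recording the types of the components of $H-S$. We leave open whether the exponent can be made polynomial in $s$ and $t$.

\appendix
\section{Omitted proofs from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
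Add three pattern vertices, adjacent to each other and to all old ones. Give each a class consisting of a single vertex, adjacent to all vertices of the other classes. The pattern is now connected, has minimum degree at least three, and has $\Theta(k)$ edges.

Replace each pattern vertex $a$ by a cycle with one vertex $(a,f)$ for each edge $f$ at $a$. Replace each edge $f=ab$ by the edge $(a,f)(b,f)$; these edges form a perfect matching. The class of $(a,f)$ is a copy of $V_a$. Along the cycle, join copies of the same vertex, and between the classes of $(a,f)$ and $(b,f)$, insert a copy of $E_f$. A solution must choose the same vertex all around each cycle, so the number of solutions is unchanged.

To count the $k$-cliques of a graph $G_0$ with ordered vertices, where $k\ge2$, start from $H=K_k$ and $V_i=\{i\}\times V(G_0)$. For $i<j$, join $(i,u)$ to $(j,v)$ if $uv\in E(G_0)$ and $u<v$. The solutions correspond bijectively to the $k$-cliques.
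\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Fix a solution, with edges $e_1,\dots,e_k$, and condition on the fate of all other edges. Let $z_i\in\{0,1\}$ indicate whether $e_i$ survives. The number of remaining solutions is a multilinear integer polynomial in $z_1,\dots,z_k$. Its coefficient of $z_1\cdots z_k$ is $1$, since only the fixed solution uses all $k$ edges. This coefficient is a signed sum of the $2^k$ values of the polynomial on $\{0,1\}^k$, so at least one of these values is not divisible by $p$.
\end{proof}

\end{document}
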